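\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{The critical moment of a directed polymer in weak disorder.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the normalized partition function $W_n$ of the directed polymer on $\Z^d$, $d\ge3$, in weak disorder, at the exponent $p^*$ where its moments cease to be bounded. Junk and Lacoin conjectured that $\E[W_n^{p^*}]=n^{\min(\alpha,1)+o(1)}$ with $\alpha=\frac d2(p^*-1)-1$. We prove this conjecture, and for every $\beta<\beta_c$ we obtain an asymptotic equivalent, by treating the endpoint of the polymer as the modulating chain of a heavy tailed Markov renewal process. As an application, we determine up to constants the critical behavior of the exponential growth rate of the moments.
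\end{abstract}

\section{Introduction and main results.}

\subsection{The directed polymer setup.}

The subject of this paper is the growth of the moments of the partition function of a directed polymer. Let $(S,P)$ be the simple random walk on $\Z^d$ started at the origin, and let $(\omega_{n,x})_{n\ge1,x\in\Z^d}$ be i.i.d.\ real random variables with law $\bbP$. For $\beta>0$ we set $\xi_{n,x}:=e^{\beta\omega_{n,x}}/\E[e^{\beta\omega_{n,x}}]$ and
\begin{equation}
Z_n(x):=E\Big[\prod_{i=1}^n\xi_{i,S_i}\,\ind_{S_n=x}\Big],\qquad W_n=W_n^\beta:=\sum_{x\in\Z^d}Z_n(x).
\end{equation}

\begin{assum}
Throughout the paper $d\ge3$, the variable $\omega_{1,0}$ is not constant, and $\E[e^{\beta\omega_{1,0}}]<\infty$ for every $\beta\ge0$.
\end{assum}

The sequence $(W_n)$ is a positive martingale \cite{Bo}, and one speaks of \emph{weak disorder} when its limit $W_\infty$ is almost surely positive. There is $\beta_c\in(0,\infty]$ such that weak disorder holds for $\beta<\beta_c$ and fails for $\beta>\beta_c$, see \cite{CY}. A central quantity in this phase is the exponent
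\begin{equation}
p^*=p^*(\beta):=\inf\Big\{p>0:\ \sup_n\E[W_n^p]=\infty\Big\},
\end{equation}
which was introduced by Junk \cite{J1} and governs the fluctuations of the model. We will use the following results of Junk and Lacoin \cite[Theorem 2.1 and Section 2.4]{JL}. The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants.

\begin{theorem}[Junk and Lacoin]\label{JLthm}
Suppose that weak disorder holds at $\beta$. Then $1+2/d\le p^*<\infty$, the function $p^*(\cdot)$ is left continuous at $\beta$, and as $u\to\infty$,
\[
\bbP[W_\infty>u]\asymp\bbP\Big[\sup_{n,x}Z_n(x)>u\Big]\asymp u^{-p^*}.
\]
Moreover $\E[W_n^{p^*}]\to\infty$ and $\E[W_n^{p^*}]\le Cn$.
\end{theorem}

The last two assertions leave the growth of the critical moment undetermined. Let
\begin{equation}
\alpha:=\frac d2(p^*-1)-1\ \ge0 .
\end{equation}
It is conjectured in \cite[Section 2.5]{JL} that, whenever weak disorder holds,
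\begin{equation}\label{conj}
\E[W_n^{p^*}]=n^{\min(\alpha,1)+o(1)}.
\end{equation}
The prediction comes from the case $p^*=2$. There the moment is the partition function of a critical homogeneous pinning model, and it is computed by classical renewal theory \cite[Theorem 2.2]{Gi}. When $p^*$ is not an integer, there is no representation by replicas and no renewal process in sight. Our first result shows that the asymptotics of the pinning model hold nevertheless, and in a much sharper form than \eqref{conj}.

\begin{theorem}\label{main1}
Suppose that weak disorder holds and that $\alpha>0$. There is a constant $C_*\in(0,\infty)$ such that, as $n\to\infty$,
\begin{equation}
\E[W_n^{p^*}]\sim C_*\times
\begin{cases}
n^{\alpha}&\text{if }\alpha<1,\\
n/\log n&\text{if }\alpha=1,\\
n&\text{if }\alpha>1.
\end{cases}
\end{equation}
\end{theorem}

We show in Theorem \ref{main4} that the hypotheses hold for every $\beta\in(0,\beta_c)$. The case $\alpha=0$ can therefore occur only at $\beta_c$. It is covered by the next statement, which completes the proof of \eqref{conj}.

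\begin{theorem}\label{main2}
If weak disorder holds and $\alpha=0$, then $\E[W_n^{p^*}]=n^{o(1)}$.
\end{theorem}

Theorem \ref{main2} is closely related to the work of Lacoin \cite{La}, who proved that the quenched free energy vanishes faster than any power at $\beta_c$. It is included for completeness, and its proof rests on the idea of creating high peaks in a short time, which comes from \cite{J1,JL2}. Our main contribution is Theorem \ref{main1}.

Its proof follows the scheme used by Sohier \cite{So} for the critical partition function of the strip wetting model. In that scheme, a Perron--Frobenius eigenfunction turns the critical kernel into a non defective Markov renewal kernel with heavy tails. The modulating chain affects the tails only through an averaged prefactor. A Tauberian theorem then gives the integrated renewal function, and no local renewal theorem is needed.

The results of \cite{So} do not apply here, since they require exact renewal times and a compact state space. Our modulating chain is the profile $Z_n/W_n$, seen up to translations as in Bates and Chatterjee \cite{BC}. We replace the renewal equation by a telescoping identity for $L^p$ seminorms, and compactness by a tightness estimate. The eigenfunction is a harmonic function that is homogeneous of degree $p^*$, as in Kesten's theory of products of positive matrices \cite{Ke}.

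\subsection{Application to the free energy of the moments.}

\subsubsection{The free energy.}

For $p>1$ the sequence $\E[W_n^p]$ is submultiplicative, so that one may define
\begin{equation}\label{defF}
F_p(\beta):=\lim_{n\to\infty}\frac1n\log\E[(W_n^\beta)^p]=\inf_{n\ge1}\frac1n\log\E[(W_n^\beta)^p].
\end{equation}
This is also known as the moment Lyapunov exponent. For $p=p^*(\beta_0)>1+2/d$, the analogy with pinning led Junk and Lacoin \cite[Section 2.5]{JL} to a second prediction, namely $F_p(\beta_0+u)=u^{1/\min(\alpha,1)+o(1)}$ as $u\searrow0$.

\subsubsection{Behavior near the threshold.}

We prove this prediction with bounds that match up to constants, and we also describe the other side of the threshold.

\begin{theorem}\label{main3}
Suppose that weak disorder holds at $\beta_0$, with $\alpha=\alpha(\beta_0)>0$, and let $p:=p^*(\beta_0)$. As $u\searrow0$,
\begin{equation}
F_p(\beta_0+u)\asymp
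\begin{cases}
u^{1/\alpha}&\text{if }\alpha<1,\\
u/\log(1/u)&\text{if }\alpha=1,\\
u&\text{if }\alpha>1,
\end{cases}
\qquad\text{and}\qquad
\E\big[(W_\infty^{\beta_0-u})^p\big]\asymp\frac1u .
\end{equation}
\end{theorem}

The same argument gives the regularity of the critical exponent. Junk \cite{J2} proved right continuity where $p^*\in(1+2/d,2]$, and strict monotonicity under a restriction on the law of the environment.

\begin{theorem}\label{main4}
On $(0,\beta_c)$, the function $p^*$ is continuous, strictly decreasing, and strictly larger than $1+2/d$.
\end{theorem}

\subsection{Outline of the paper.}

\begin{enumerate}
\item In section \ref{sec2}, we derive the renewal equation and an averaging property for its terms. We then deduce Theorem \ref{main1}, and we prove Theorem \ref{main2}.
\item In section \ref{sec3}, we prove a differential inequality in $\beta$, from which Theorems \ref{main3} and \ref{main4} follow.
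\item In section \ref{sec4}, we prove an estimate on moments of order smaller than $p^*$, which is used in both of the preceding sections.
\end{enumerate}

\section{Asymptotic equivalence of the critical moment.}\label{sec2}

\subsection{Notations.}

We write $|x|$ for the $\ell^1$ norm of $x\in\Z^d$, $\|\cdot\|_\gamma$ for the norm of $\ell^\gamma(\Z^d)$, and $h_t$ for the law of $S_t$. We set $\eta_{n,x}:=\xi_{n,x}-1$, and $\omega,\xi,\eta$ stand for generic copies of these variables. The $\sigma$-field generated by the environment up to time $n$ is $\cF_n$. Positive constants $c,C$ may change from line to line.

Let $\cV$ be the space of finitely supported real functions on $\Z^d$. Let $\cM$ be the set of nonzero, nonnegative $f\in\cV$ whose support consists of sites of a single parity. For $f\in\cV$ we define
\[
Z_0^f:=f,\qquad Z^f_{n+1}(x):=\xi_{n+1,x}\,(h_1*Z_n^f)(x),\qquad W_n^f:=\sum_xZ_n^f(x).
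\]
This is a Markov chain which is linear in $f$ and preserves $\cM$, and $Z_n=Z_n^{\delta_0}$. We record four elementary facts. First, for $\gamma\ge1$, Minkowski's inequality and translation invariance give
\begin{equation}\label{mink}
\E|W_n^f|^\gamma\le\|f\|_1^\gamma\,\E W_n^\gamma,\qquad
\E\|Z_n^f\|_\gamma^\gamma\le\|f\|_1^\gamma\,\E\|Z_n\|_\gamma^\gamma .
\end{equation}
Second, by reading the paths backwards from $(n+1,y)$, one sees that $(h_1*Z_n^f)(y)$ has the law of $(f*h_1*Z_n)(y)$. Hence
\begin{equation}\label{rev}
\E\|Z^f_{n+1}\|_\gamma^\gamma=\E[\xi^\gamma]\;\E\|f*h_1*Z_n\|_\gamma^\gamma .
\end{equation}
Third, $\|Z_n^f\|_\gamma^\gamma\ge\sum_xf(x)^\gamma\|Z_n^{\delta_x}\|_\gamma^\gamma$ for $f\ge0$, so the sequence $\E\|Z_n\|_\gamma^\gamma$ is supermultiplicative. For $\gamma<p^*$ it is bounded, hence at most $1$. By continuity in $\gamma$,
\begin{equation}\label{leone}
\E\|Z_n\|_\gamma^\gamma\le1\qquad\text{for }1\le\gamma\le p^*.
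\end{equation}
Fourth, $W_{n+1}-W_n=\sum_x(h_1*Z_n)(x)\eta_{n+1,x}$. Given $\cF_n$, we integrate out all the terms except the one with the largest coefficient. Jensen's inequality then gives
\begin{equation}\label{deloc}
\E\|h_1*Z_n\|_\infty^\gamma\le\frac{\E|W_{n+1}-W_n|^\gamma}{\E|\eta|^\gamma}\longrightarrow0\qquad\text{for }1<\gamma<p^*.
\end{equation}

Given $p>1$, we put
\[
a_n:=\E W_n^p,\qquad A_n:=\E\|Z_n\|_p^p,\qquad s:=\min(p,2).
\]
The sequence $(a_n)$ is nondecreasing, and $a_0=1$.

\begin{defi}
A seminorm $\nu$ on $\cV$ is \emph{admissible} if it is translation invariant and is the pointwise limit of a sequence of seminorms of the form $f\mapsto\|Tf\|_{L^p(\mu)}$, where $\mu$ is a measure and $T:\cV\to L^p(\mu)$ is linear.
\end{defi}

An admissible seminorm satisfies $\nu(f)\le\nu(\delta_0)\|f\|_1$, and the seminorms $\nu^{(t)}(f):=\nu(h_t*f)$ are again admissible. We define
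\begin{align}
\Delta_\nu(f)&:=\E\,\nu(Z_1^f)^p-\nu(h_1*f)^p,\\
I_N(\nu)&:=\nu(\delta_0)^p+\sum_{n=0}^{N-1}\E\,\Delta_\nu(Z_n).
\end{align}
The seminorm $\sigma(f):=|\sum_xf(x)|$ is admissible, and $I_N(\sigma)=a_N$.

Since $\E\,\Delta_{\nu^{(t)}}(Z^f_i)=\E\,\nu(h_t*Z^f_{i+1})^p-\E\,\nu(h_{t+1}*Z^f_i)^p$, we have the telescoping identity
\begin{equation}\label{tel}
\E\,\nu(Z_n^f)^p=\nu(h_n*f)^p+\sum_{i=0}^{n-1}\E\,\Delta_{\nu^{(n-1-i)}}(Z_i^f).
\end{equation}
It plays the role of a decomposition according to the last renewal before time $n$. Taking $f=\delta_0$ and summing over $n$, we obtain our renewal equation:
\begin{equation}\label{ren}
\sum_{n=0}^N\E\,\nu(Z_n)^p=\sum_{t=0}^NI_{N-t}(\nu^{(t)}).
\end{equation}
The core of the proof is the following averaging property. It says that a long free stretch contributes to \eqref{ren} a factor which does not depend on the past.

\begin{prop}\label{mainprop}
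Suppose that weak disorder holds and that $p=p^*>1+2/d$.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that $0\le I_N(\nu)\le C\,\nu(\delta_0)^p\,a_N$ for every $N\ge0$ and every admissible $\nu$.
\item[(ii)] If the $\nu_j$ are admissible and $\nu_j(f)\to\|f\|_1$ for every $f\in\cM$, then
\[
\lim_{j\to\infty}\ \sup_{N\ge0}\Big|\frac{I_N(\nu_j)}{a_N}-1\Big|=0 .
\]
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{mainprop}.}

For $f\in\cM$ and $\gamma\ge1$, let
\[
\Phi_\gamma(f):=\|f\|_1^{p-\gamma}\|f\|_\gamma^\gamma=\|f\|_1^p\sum_x\Big(\frac{f(x)}{\|f\|_1}\Big)^\gamma .
\]
This quantity is nonincreasing in $\gamma$, and $\Phi_\gamma(h_1*f)\le\Phi_\gamma(f)$. Comparing the sums term by term, we get for $1\le\gamma<s$ and $\eps>0$ that
\begin{equation}\label{interp}
\Phi_s\le\eps\,\Phi_\gamma+C_\eps\,\Phi_p .
\end{equation}
Also, H\"older's and Minkowski's inequalities give $\E[\xi_{1,x}^s(W_1^f)^{p-s}]\le\E[\xi^p]\,\|f\|_1^{p-s}$, so that
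\begin{equation}\label{onestep}
\E\,\Phi_s(Z_1^f)\le\E[\xi^p]\,\Phi_s(f).
\end{equation}
Our first lemma shows that $\Phi_s$ dominates all the functions $\Delta_\nu$.

\begin{lem}\label{smooth}
Let $p>1$. There is a constant $C$, locally uniform in $\beta$, such that $0\le\Delta_\nu(f)\le C\,\nu(\delta_0)^p\,\Phi_s(f)$ for every admissible $\nu$ and every $f\in\cM$.
\end{lem}

\begin{proof}
The lower bound is Jensen's inequality. For the upper bound we use that, for real $u,v$,
\begin{equation}\label{taylor}
|u+v|^p-|u|^p-p\,\mathrm{sgn}(u)|u|^{p-1}v\le
\begin{cases}
2|v|^p&\text{if }1<p\le2,\\
C(|u|^{p-2}v^2+|v|^p)&\text{if }p>2.
\end{cases}
\end{equation}
Let $g:=h_1*f$, let $T:\cV\to L^p(\mu)$ be linear, and let $b$ be the maximum of $\|T\delta_x\|_{L^p(\mu)}$ over the support of $g$. We apply \eqref{taylor} with $u=Tg$ and $v=\sum_xg(x)\eta_{1,x}T\delta_x$, and we integrate with respect to $\bbP\otimes\mu$. The linear term vanishes.

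If $p\le2$, iterating \eqref{taylor} gives $\int\E|v|^p\,d\mu\le Cb^p\|g\|_p^p$. If $p>2$, the Marcinkiewicz--Zygmund and Minkowski inequalities give $\int\E|v|^p\,d\mu\le Cb^p\|g\|_2^p$. In that case we also use $\|u\|_{L^p(\mu)}\le b\|g\|_1$ and H\"older's inequality. In both cases,
\[
\E\|TZ_1^f\|^p_{L^p(\mu)}-\|Tg\|^p_{L^p(\mu)}\le Cb^p\,\Phi_s(g)\le Cb^p\,\Phi_s(f).
\]
Along a sequence approximating $\nu$ we have $b\to\nu(\delta_0)$, and we conclude by dominated convergence.
\end{proof}

We next need the following estimate on subcritical moments, which is proved in the appendix.

\begin{prop}\label{sub}
Suppose that $1+2/d<r<\min(2,p^*(\beta_0))$. There is a compact interval $J\subset(0,\infty)$, containing $\beta_0$ in its interior, such that
\[
\sup_{\beta\in J}\ \sum_{n\ge0}\E\|Z_n\|_r^r<\infty .
\]
\end{prop}

\begin{lem}\label{occ}
Let $r$ and $J$ be as in Proposition \ref{sub}, and let $p>r$. There is a constant $C$ such that, for all $\beta\in J$, $f\in\cM$ and $N\ge0$,
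\begin{gather}
\sum_{n=0}^N\E\,\Phi_r(Z_n^f)\le C\,\E(W_N^f)^p,\label{occ1}\\
\E(W_N^f)^p\le2\|f\|_1^p+C\sum_{n=0}^N\E\|Z_n^f\|_p^p .\label{occ2}
\end{gather}
\end{lem}

\begin{proof}
We use Garsia's argument for increasing processes \cite{Ga}. Let $\gamma:=p/r$, $R_{-1}:=0$ and $R_n:=\sum_{i=0}^n\|Z_i^f\|_r^r$. By convexity and summation by parts,
\[
R_N^\gamma\le\gamma\sum_{n=0}^N(R_n-R_{n-1})R_n^{\gamma-1}
=\gamma\sum_{n=0}^N(R_N-R_{n-1})(R_n^{\gamma-1}-R_{n-1}^{\gamma-1}).
\]
The Markov property, \eqref{mink} and Proposition \ref{sub} give
\[
\E[R_N-R_{n-1}\,|\,\cF_n]\le C(W_n^f)^r\le C\,\E[(W_N^f)^r\,|\,\cF_n].
\]
Thus $\E R_N^\gamma\le C\,\E[(W_N^f)^rR_N^{\gamma-1}]$, and H\"older's inequality yields $\E R_N^\gamma\le C\,\E(W_N^f)^p$. Since
\[
\sum_{n=0}^N\Phi_r(Z_n^f)\le R_N\max_{n\le N}(W_n^f)^{p-r},
\]
the bound \eqref{occ1} follows from the inequalities of H\"older and Doob.

Lemma \ref{smooth} with $\nu=\sigma$ gives $\E(W_N^f)^p\le\|f\|_1^p+C\sum_{n<N}\E\,\Phi_s(Z_n^f)$. We insert \eqref{interp} with $\gamma=r$. By \eqref{occ1}, the terms in $\Phi_r$ contribute at most $\frac12\E(W_N^f)^p$ when $\eps$ is small. This proves \eqref{occ2}.
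\end{proof}

From now until the end of the proof of Theorem \ref{main1}, we take $p=p^*>1+2/d$ and we fix $1+2/d<r<r'<s$.

Let us call a set $\cS\subset\cM$ a \emph{tight cone} if it is obtained, by translations and multiplications by positive numbers, from a family of probability vectors which is totally bounded in $\ell^1$. On a tight cone one has $\|f\|_\infty\ge c\|f\|_1$. The next lemma replaces the compactness of the state space.

\begin{lem}\label{tight}
For every $\eps>0$ there is a tight cone $\cS$ such that, for all $N\ge0$,
\[
\sum_{n=0}^N\E\big[\Phi_s(Z_n)\,\ind_{Z_n\notin\cS}\big]\le\eps\,a_N .
\]
\end{lem}

\begin{proof}
Two distant parts of a profile evolve independently for some time. If the exponent $p$ is shared between them, each part receives a subcritical exponent. To exploit this, we set for $\ell\ge1$
\[
m_\ell(f,x):=\sum_{|y-x|>2\ell}f(y),\qquad
\Psi_\ell(f):=\sum_xf(x)^{r'}m_\ell(f,x)^{p-r'} .
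\]
The variable $Z_\ell^f(x)$ depends only on the $\xi_{i,y}$ with $|y-x|<\ell$, while $m_\ell(Z_\ell^f,x)$ depends only on those with $|y-x|>\ell$. They are independent, whence
\[
\E\,\Psi_\ell(Z_\ell^f)\le\E(W_\ell^f)^{p-r'}\ \E\|Z_\ell^f\|_{r'}^{r'} .
\]
As $p-r'<p^*$, the first factor is at most $C\|f\|_1^{p-r'}$, uniformly in $\ell$. This follows from \eqref{mink}, or from Jensen's inequality if $p-r'<1$. For the second factor we use \eqref{rev}, together with the bound
\[
\|f*g\|_{r'}^{r'}\le\|f*g\|_\infty^{r'-r}\|f*g\|_r^r\le\|f\|_1^{r'-r}\|f\|_r^r\ \|g\|_\infty^{r'-r}\|g\|_1^r
\]
for $g=h_1*Z_{\ell-1}$. We obtain
\[
\E\,\Psi_\ell(Z_\ell^f)\le\kappa_\ell\,\Phi_r(f),\qquad
\kappa_\ell:=C\,\E\big[\|h_1*Z_{\ell-1}\|_\infty^{r'-r}\,W_{\ell-1}^r\big].
\]
By H\"older's inequality and \eqref{deloc} with $\gamma=r'$, we have $\kappa_\ell\to0$.

For $n<\ell$ the support of $Z_n$ has diameter less than $2\ell$, so that $\Psi_\ell(Z_n)=0$. For $n\ge\ell$ we apply the last bound with $f=Z_{n-\ell}$. Together with \eqref{occ1}, this gives
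\begin{equation}\label{psi}
\sum_{n=0}^N\E\,\Psi_\ell(Z_n)\le C_1\kappa_\ell\,a_N .
\end{equation}
For $j\ge2$, choose $\ell_j$ such that $2^{jp}C_1\kappa_{\ell_j}\le\eps2^{-j}$. Let $\cS$ be the set of $f\in\cM$ such that, for every $j\ge2$, some site $x_j$ satisfies $m_{\ell_j}(f,x_j)\le2^{-j}\|f\|_1$. If this condition fails at the index $j$, then
\[
\Phi_s(f)\le\Phi_{r'}(f)\le2^{jp}\,\Psi_{\ell_j}(f).
\]
The inequality of the lemma thus follows from \eqref{psi} by summing over $j$.

Finally, for $f\in\cS$ each ball of center $x_j$ and radius $2\ell_j$ carries at least $3/4$ of the mass. All these balls therefore meet the one with $j=2$. After normalizing $f$ and moving $x_2$ to the origin, we obtain a tight family of probability vectors. Such a family is totally bounded in $\ell^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
By \eqref{occ1} we have $\sum_{n\le N}\E\,\Phi_s(Z_n)\le Ca_N$. Hence (i) follows from Lemma \ref{smooth}.

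For (ii), note first that $\nu_j(\delta_0)\to1$. By dominated convergence, $\Delta_{\nu_j}\to\Delta_\sigma$ pointwise on $\cM$. These functions are translation invariant and homogeneous of degree $p$. Each is the difference of the $p$-th powers of two seminorms bounded by $C\|\cdot\|_1$, so they are uniformly Lipschitz on the unit ball of $\ell^1$. The convergence is therefore uniform on totally bounded sets. Since $\Phi_s(f)\ge c\|f\|_1^p$ on a tight cone $\cS$, it follows that
\[
\rho_j:=\sup_{f\in\cS}\frac{|\Delta_{\nu_j}(f)-\Delta_\sigma(f)|}{\Phi_s(f)}\longrightarrow0 .
\]
We take $\cS$ from Lemma \ref{tight}, and we use Lemma \ref{smooth} outside $\cS$. This gives
\[
|I_N(\nu_j)-I_N(\sigma)|\le|\nu_j(\delta_0)^p-1|+C(\rho_j+\eps)\,a_N ,
\]
with $C$ independent of $\eps$, $j$ and $N$. As $I_N(\sigma)=a_N\ge1$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{main1}.}

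We apply Proposition \ref{mainprop} twice. The first application gives the tails of a harmonic function, and the second one solves the renewal equation satisfied by this function.

Let $K(t):=\|h_t\|_p^p$ and $\overline K(t):=\sum_{j>t}K(j)$. By the local limit theorem, $h_t$ differs by $o(t^{-d/2})$ in $\ell^\infty$, and by $O(1)$ in $\ell^1$, from its Gaussian approximation on the sites of the right parity. The $p$-th power of the $\ell^p$ norm of the difference is then $o(t^{-1-\alpha})$. Consequently, there is $c_0>0$ such that, as $t\to\infty$,
\begin{equation}\label{llt}
\overline K(t)\sim c_0t^{-\alpha},\qquad\|h_t*f\|_p^p\sim\|f\|_1^p\,K(t)\quad\text{for every }f\in\cM .
\end{equation}

Recall from Theorem \ref{JLthm} that $a_N\to\infty$. For $f\in\cM$, Lemma \ref{smooth}, the bound \eqref{interp} with $\gamma=1$, and then \eqref{mink} and \eqref{leone}, show that
\[
0\le\E(W^f_{N+1})^p-\E(W_N^f)^p\le C\|f\|_1^p(\eps a_N+C_\eps).
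\]
Therefore
\begin{equation}\label{ratio}
\E(W^f_{N+1})^p-\E(W_N^f)^p=o(a_N),\qquad\text{and in particular}\quad\frac{a_{N+1}}{a_N}\to1 .
\end{equation}

\medskip\noindent\emph{The harmonic function.} We define admissible seminorms $H_N$ by
\begin{equation}\label{defH}
H_N(f)^p:=\frac1{a_N}\sum_{n=0}^N\E\|f*h_1*Z_n\|_p^p=\frac1{a_N\,\E[\xi^p]}\sum_{n=1}^{N+1}\E\|Z_n^f\|_p^p ,
\end{equation}
where the second equality is \eqref{rev}. By \eqref{occ1}, the sequence $H_N(\delta_0)$ is bounded, so that $H_N\le C\|\cdot\|_1$. Any sequence of integers going to infinity thus has a subsequence along which $H_N$ converges pointwise. Let $H$ be such a limit. It is admissible, and we set $\theta:=H(\delta_0)^p$.

By the Markov property,
\[
\E\,H_N(Z_m)^p=\frac1{a_N\,\E[\xi^p]}\sum_{n=1}^{N+1}A_{m+n}.
\]
By \eqref{leone}, this differs from $H_N(\delta_0)^p$ by at most $m/a_N$. Dominated convergence gives $\E\,H(Z_m)^p=\theta$ for every $m$, and \eqref{ren} becomes
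\begin{equation}\label{renH}
\theta\,(N+1)=\sum_{t=0}^NI_{N-t}(H^{(t)}),\qquad N\ge0 .
\end{equation}

\medskip\noindent\emph{The tails of $H$.} Fix $f\in\cM$ and consider the admissible seminorm $L(g):=\|f*g\|_p$. Equation \eqref{ren} for $\nu=L^{(t+1)}$ reads
\[
a_N\,H_N(h_t*f)^p=\sum_{j=0}^NI_{N-j}(L^{(t+1+j)}).
\]
By \eqref{llt}, the seminorms $L^{(j)}/(\|f\|_1K(j)^{1/p})$ converge to $\|\cdot\|_1$ on $\cM$. Proposition \ref{mainprop} (ii) then shows that, as $t\to\infty$ and uniformly in $N$,
\[
H_N(h_t*f)^p=(1+o(1))\,\|f\|_1^p\sum_{j=0}^NK(t+1+j)\,\frac{a_{N-j}}{a_N}.
\]
For fixed $t$, the sum converges to $\overline K(t)$ as $N\to\infty$, by \eqref{ratio} and dominated convergence. Hence
\begin{equation}\label{tailH}
H^{(t)}(f)^p\sim\|f\|_1^p\,\overline K(t)\qquad\text{as }t\to\infty,\text{ for every }f\in\cM .
\end{equation}
In particular $\theta\ge H(h_t)^p>0$ for large $t$. We may now apply Proposition \ref{mainprop} (ii) to $H^{(t)}/\overline K(t)^{1/p}$, which yields
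\begin{equation}\label{key}
I_M(H^{(t)})=(1+o(1))\,\overline K(t)\,a_M\qquad\text{as }t\to\infty,\text{ uniformly in }M\ge0 .
\end{equation}

\medskip\noindent\emph{The case $\alpha\le1$.} We multiply \eqref{renH} by $z^N$ and sum over $N$. Since $\sum_t\overline K(t)=\infty$, Proposition \ref{mainprop} (i) shows that any finite set of values of $t$ is negligible as $z\nearrow1$. By \eqref{key},
\begin{equation}
\frac{\theta}{(1-z)^2}\sim\Big(\sum_{t\ge0}\overline K(t)z^t\Big)\Big(\sum_{n\ge0}a_nz^n\Big).
\end{equation}
The first factor is equivalent to $c_0\Gamma(1-\alpha)(1-z)^{\alpha-1}$ if $\alpha<1$, and to $c_0\log\frac1{1-z}$ if $\alpha=1$. As $(a_n)$ is monotone, the Tauberian theorem for power series \cite[XIII.5, Theorem 5]{Fe} gives
\[
a_n\sim\frac{\theta\,n^\alpha}{c_0\,\Gamma(1-\alpha)\Gamma(1+\alpha)}\quad\text{if }\alpha<1,\qquad
a_n\sim\frac{\theta\,n}{c_0\log n}\quad\text{if }\alpha=1 .
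\]

\medskip\noindent\emph{The case $\alpha>1$.} Now $\sum_tH(h_t)^p<\infty$, so that \eqref{renH} and Proposition \ref{mainprop} (i) give $a_N\ge cN$. Keeping a single large value of $t$ in \eqref{renH} and using \eqref{key} gives $a_N\le CN$. Thus $\rho:=\limsup_Na_N/N$ belongs to $(0,\infty)$, and it remains to prove that $\liminf_Na_N/N\ge\rho$.

Let $G_N(f)^p:=\E|W_N^f|^p/a_N$. These seminorms are admissible, and
\[
\|f\|_\infty\le G_N(f)\le\|f\|_1\qquad\text{for }f\in\cM .
\]
We choose a subsequence along which $a_N/N\to\rho$ and along which $G_N$ and $H_N$ converge pointwise, to $G$ and $H$ respectively. By \eqref{ratio} and dominated convergence,
\begin{equation}\label{harmG}
\E\,G(Z_m^f)^p=G(f)^p\qquad\text{for }f\in\cM,\ m\ge0 .
\end{equation}
By \eqref{occ2} we have $G\le CH$ on $\cM$, so that $\sum_tG(h_t)^p<\infty$ by \eqref{tailH}.

Let $T\ge1$. Combining \eqref{harmG}, \eqref{tel}, Lemma \ref{smooth} and \eqref{onestep}, we get
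\[
G(f)^p\le G^{(T)}(f)^p+C_T\,\Phi_s(f),\qquad f\in\cM .
\]
By \eqref{ren} and Proposition \ref{mainprop} (i), we also have
\[
\sum_{m=0}^M\E\,G^{(T)}(Z_m)^p\le C\,a_M\sum_{t\ge T}G(h_t)^p .
\]
Given $\eps\in(0,1)$, we first take $T$ large and then apply Lemma \ref{tight}. Since $\E\,G(Z_m)^p=1$, this provides a tight cone $\cS$ such that, for every $M$,
\begin{equation}\label{tightG}
\sum_{m=0}^M\E\big[G(Z_m)^p\,\ind_{Z_m\in\cS}\big]\ge M+1-\eps\,a_M .
\end{equation}

On $\cS$ we have $G\ge c\|\cdot\|_1$. As the $G_N$ are $1$-Lipschitz, $G_N/G\to1$ uniformly on $\cS$ along our subsequence. We can therefore fix $N$ such that
\[
\E(W_N^f)^p-\|f\|_1^p\ge(1-\eps)\,\rho N\,G(f)^p\,\ind_{f\in\cS}\qquad\text{for all }f\in\cM .
\]
Outside $\cS$ this is just Jensen's inequality. We substitute $f=Z_m$, take expectations and sum over $m\le M$. By \eqref{tightG},
\[
N\,a_{M+N}\ge\sum_{m=0}^M(a_{m+N}-a_m)\ge(1-\eps)\,\rho N\,(M+1-\eps a_M).
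\]
Hence $\liminf_Ma_M/M\ge\rho(1-\eps)(1-\eps\rho)$. Letting $\eps\searrow0$ ends the proof.\qed

\subsection{Proof of Theorem \ref{main2}.}

Here $p=p^*=1+2/d$, and Proposition \ref{sub} is no longer available. We use instead that a sum of $p$-th powers can be turned into a maximum at a small cost. For an integer $t$, let $m:=\lfloor(\log t)^2\rfloor$. For a set $\Lambda$ of space-time points, let
\[
\Lambda^+:=\{(i+j,x+y):\ (i,x)\in\Lambda,\ |y|\le j\le m\}.
\]

\begin{lem}\label{amp}
Let $\eps>0$. For all large $t$ and every $\Lambda$ with at most $t^{d+2}$ points,
\[
\E\max_{(i,x)\in\Lambda^+}Z_i(x)^p\ge t^{-\eps}\sum_{(i,x)\in\Lambda}\E\,Z_i(x)^p .
\]
\end{lem}

\begin{proof}
Take $q>p$ with $(q-p)(d+2)<\eps/2$. By Theorem \ref{JLthm}, there are $v_0>1$ and $\ell$ such that $\bbP[\max_{j\le\ell,y}Z_j(y)\ge v_0]\ge v_0^{-q}$. Restarting from the first point at which the level $v_0$ is reached, we see that the level $v_0^k$ is reached by time $k\ell$ with probability at least $v_0^{-qk}$. So for large $t$, the variable $V:=\max_{0\le j\le m,\,y}Z_j(y)\ge1$ satisfies
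\begin{equation}\label{tailV}
\bbP[V\ge v]\ge(v_0v)^{-q}\ge\vartheta\,v^{-p}\quad\text{for }1\le v\le2t^{d+2},\qquad\vartheta:=t^{-\eps/2}.
\end{equation}

We split $\Lambda$ into $(2m+1)^{d+1}$ classes, according to the residues of the coordinates modulo $2m+1$. List the points $(i_k,x_k)$ of one class by nondecreasing time. Let $g_k:=Z_{i_k}(x_k)$, and let $V_k$ be the variable $V$ in the environment shifted to $(i_k,x_k)$. Then $V_k$ is independent of $(g_1,\dots,g_k,V_1,\dots,V_{k-1})$, and the maximum of $Z$ over $\Lambda^+$ is at least $\max_kg_kV_k$.

For $u>0$ we put
\[
\pi_k:=\bbP[g_kV_k\ge u\,|\,g_k],\qquad B:=\{\max_kg_kV_k\ge u\},\qquad D:=\Big\{\sum_kg_k^p\ge u^p\Big\}.
\]
The indices with $g_k<u/(2t^{d+2})$ contribute at most $u^p/2$ to $\sum_kg_k^p$. Hence \eqref{tailV} gives $\sum_k\pi_k\ge\vartheta/2$ on $D$. Decomposing $B$ according to the first index $k$ such that $g_kV_k\ge u$, we get
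\[
\bbP[B]\ge\E\Big[\ind_{B^c}\sum_k\pi_k\Big]\ge\frac\vartheta2\big(\bbP[D]-\bbP[B]\big),
\]
so that $\bbP[B]\ge\frac\vartheta3\bbP[D]$. We integrate against $pu^{p-1}du$ and average over the classes. This proves the lemma, since $\frac\vartheta3(2m+1)^{-d-1}\ge t^{-\eps}$ for large $t$.
\end{proof}

Let $U(n):=\sum_{i=0}^nA_i$. Since $s=p$, Lemma \ref{smooth} gives $1\le a_n\le CU(n)$, and it suffices to bound $U$. Fix $\eps>0$ and a large $t$. For $N\ge2t$, let
\[
\nu(f)^p:=\sum_{n=0}^N\E\|f*h_1*Z_n\|_p^p .
\]
The process $(h_{2t-i}*Z_i)_{i\le2t}$ is a martingale, so that its image by $\nu$ is a submartingale. By positivity, translation invariance and convexity,
\[
\nu(h_{2t-i}*Z_i)\ge Z_i(x)\,\nu(h_{2t-i})\ge Z_i(x)\,\nu(h_{2t})\qquad\text{for every }x.
\]
We use \eqref{rev}, Doob's inequality, and Lemma \ref{amp} for $\Lambda=\{(i,x):|x|\le i\le t\}$, to get
\begin{equation}\label{end1}
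U(N+2t+1)\ge\E\,\nu(Z_{2t})^p\ge c\,t^{-\eps}\,U(t)\,\nu(h_{2t})^p .
\end{equation}

To bound $\nu(h_{2t})$ from below, fix $n\le N$ and a site $y$ with the parity of $n+1$. By the local limit theorem, the martingale $i\mapsto(h_{n+2t+1-i}*Z_i)(y)$ is at least $ct^{-d/2}Z_i(x)$ whenever $n-2t\le i\le n$ and $|x-y|\le2\sqrt t$. Let $\Lambda_{n,y}$ be the set of $(i,x)$ with $i\ge0$, $n-2t\le i<n-t$ and $|x-y|\le\sqrt t$. Doob's inequality and Lemma \ref{amp} give
\[
\E\,(h_{2t+1}*Z_n)(y)^p\ge c\,t^{-\eps-dp/2}\sum_{(i,x)\in\Lambda_{n,y}}\E\,Z_i(x)^p .
\]
Every $(i,x)$ with $i\le N-2t$ belongs to at least $ct^{1+d/2}=ct^{dp/2}$ of the sets $\Lambda_{n,y}$. Summing over $(n,y)$, we find $\nu(h_{2t})^p\ge ct^{-\eps}U(N-2t)$. Thus \eqref{end1} becomes
\[
U(N+2t+1)\ge c\,t^{-2\eps}\,U(t)\,U(N-2t)\qquad\text{for all }N\ge2t .
\]
By \eqref{leone} we have $1\le U(N)\le N+1$, so $U$ cannot grow exponentially. This forces $ct^{-2\eps}U(t)\le1$, and the theorem follows.\qed

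\section{Application to the free energy of the moments.}\label{sec3}

\subsection{A differential inequality for the Laplace transform.}

In this section $p>1$ is fixed and $\beta$ varies. For $0<\lambda\le1$ we define
\[
\chi(\beta,\lambda):=(1-e^{-\lambda})\sum_{n\ge0}e^{-\lambda n}a_n(\beta)\in[1,\infty].
\]
By \eqref{defF}, $\chi(\beta,\lambda)$ is finite if and only if $F_p(\beta)<\lambda$. We show that $\partial_\beta\chi\asymp\chi^2$, in the spirit of the inequalities of Aizenman and Newman \cite{AN} for the susceptibility in percolation. We use the convention $1/\infty=0$.

\begin{prop}\label{diff}
Let $r$ and $J$ be as in Proposition \ref{sub}, and let $p>r$. There are $c,C>0$ such that, for all $0<\lambda\le1$ and all $\beta<\beta'$ in $J$,
\begin{align}
\frac1{\chi(\beta,\lambda)}-\frac1{\chi(\beta',\lambda)}&\le C(\beta'-\beta),\label{dup}\\
\frac1{\chi(\beta,\lambda)}-\frac1{\chi(\beta',\lambda)}&\ge c\,(\beta'-\beta)\qquad\text{if }\chi(\beta',\lambda)<\infty .\label{dlow}
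\end{align}
Moreover, for every $p\in(1,2]$, inequality \eqref{dlow} holds on any compact interval $J\subset(0,\infty)$.
\end{prop}

\begin{proof}
For $1\le i\le n$ let $g_i:=h_1*Z_{i-1}$. For $x$ in the support of $g_i$, we write
\[
W_n=Y_{i,x}+\xi_{i,x}X_{i,x},\qquad X_{i,x}:=g_i(x)\,W^{i,x}_{n-i}.
\]
Here $Y_{i,x}\ge0$ is the contribution of the paths that avoid $(i,x)$, and $W^{i,x}$ is the partition function in the environment shifted to $(i,x)$. The pair $(X_{i,x},Y_{i,x})$ is independent of $\omega_{i,x}$.

Let $\widetilde\E$ denote expectation over two independent variables $\omega,\omega'$, each distributed as the environment tilted by $\xi$. Let $\xi,\xi'$ be the corresponding weights. Since $\partial_\beta\xi=(\omega-\widetilde\E\omega)\xi$, differentiation under the expectation gives
\begin{gather*}
\partial_\beta a_n=p\sum_{i,x}\E\big[X_{i,x}\,\psi(X_{i,x},Y_{i,x})\big],\\
\psi(X,Y):=\tfrac12\,\widetilde\E\Big[(\omega-\omega')\big((Y+X\xi)^{p-1}-(Y+X\xi')^{p-1}\big)\Big].
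\end{gather*}
We claim that $\psi(X,Y)\asymp X(X+Y)^{p-2}$, uniformly for $\beta\in J$. By homogeneity we may assume that $X+Y=1$. With $\bar\xi:=\max(\xi,\xi')$, the integrand is comparable to
\[
X\,|\omega-\omega'|\,|\xi-\xi'|\,(Y+X\bar\xi)^{p-2},
\]
and $Y+X\bar\xi$ lies between $1$ and $\bar\xi$. So the last factor lies between $\min(1,\bar\xi^{p-2})$ and $\max(1,\bar\xi^{p-2})$. The two resulting expectations are positive, finite and continuous in $\beta$, because $|\xi-\xi'|\le\bar\xi$. This proves the claim. With $T_{i,x}:=X_{i,x}+Y_{i,x}$, we have obtained
\begin{equation}\label{der}
\partial_\beta a_n\asymp\sum_{i,x}\E\big[X_{i,x}^2\,T_{i,x}^{p-2}\big].
\end{equation}
In particular $a_n$ is nondecreasing in $\beta$. By independence and Minkowski's inequality,
\begin{equation}\label{XT}
\E[X_{i,x}^p\,|\,\cF_{i-1}]=g_i(x)^p\,a_{n-i},\qquad
\E[T_{i,x}^p\,|\,\cF_{i-1}]\le\E[\xi^p]\,\|g_i\|_1^p\,a_{n-i}.
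\end{equation}
Let $\chi':=(1-e^{-\lambda})\sum_ne^{-\lambda n}\partial_\beta a_n$. We now compare $\chi'$ with $\chi^2$.

\smallskip\noindent\emph{Upper bound.} We have $X^2T^{p-2}\le X^rT^{p-r}$ for $X\le T$. H\"older's inequality and \eqref{XT} thus give
\[
\partial_\beta a_n\le C\sum_{i=1}^n\E[\Phi_r(Z_{i-1})]\,a_{n-i}.
\]
By \eqref{occ1}, $\sum_ie^{-\lambda i}\E\,\Phi_r(Z_i)\le C\chi$. Hence $\chi'\le C\chi^2$.

\smallskip\noindent\emph{Lower bound for $p>2$.} Here $X^2T^{p-2}\ge X^p$, so that $\partial_\beta a_n\ge c\sum_{i=1}^nA_ia_{n-i}$. By \eqref{occ2}, and because $A_1$ is bounded below, $\chi\le C\sum_{i\ge1}e^{-\lambda i}A_i$. Hence $\chi'\ge c\chi^2$.

\smallskip\noindent\emph{Lower bound for $p\le2$, with $J$ arbitrary.} We apply, conditionally on $\cF_{i-1}$, H\"older's inequality in the form
\[
\E X^p\le\big(\E[X^2T^{p-2}]\big)^{p/2}\big(\E T^p\big)^{1-p/2}.
\]
With \eqref{XT}, it gives $\partial_\beta a_n\ge c\sum_{i=1}^n\E[\Phi_2(g_i)]\,a_{n-i}$. Next, $v^p\le1+p(v-1)+(v-1)^2$ for $v\ge0$. Taking $v=W_i/W_{i-1}$, we find $a_i-a_{i-1}\le\E[\eta^2]\,\E\,\Phi_2(g_i)$. Hence $\chi'\ge c(\chi-1)\chi$. Since $\chi-1\ge e^{-1}(a_1-1)$ is bounded below on $J$, we get again $\chi'\ge c\chi^2$.

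\smallskip
The set $\{\beta\in J:\chi(\beta,\lambda)<\infty\}$ is an initial segment of $J$. It is open in $J$, because $F_p$ is upper semicontinuous by \eqref{defF}. On this set $\chi$ is locally absolutely continuous with derivative $\chi'$, by Tonelli's theorem. Since $\chi$ is lower semicontinuous, it tends to infinity at the first point where it is infinite. Therefore $1/\chi$ is continuous on $J$, and \eqref{dup} and \eqref{dlow} follow by integration.
\end{proof}

\subsection{Proof of Theorem \ref{main3}.}

We fix $1+2/d<r<\min(2,p)$ and take $u$ so small that $\beta_0\pm u\in J$. Let $\varphi(\lambda):=1/\chi(\beta_0,\lambda)$. By Theorem \ref{main1}, the function $\varphi$ is positive and continuous on $(0,1]$. Moreover, as $\lambda\searrow0$,
\begin{equation}\label{phi}
\varphi(\lambda)\asymp
\begin{cases}
\lambda^\alpha&\text{if }\alpha<1,\\
\lambda\log(1/\lambda)&\text{if }\alpha=1,\\
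\lambda&\text{if }\alpha>1.
\end{cases}
\end{equation}
Let $F:=F_p(\beta_0+u)$. By Proposition \ref{diff}, for $\lambda\in(0,1]$,
\[
\varphi(\lambda)\ge cu\quad\text{if }\lambda>F,\qquad\varphi(\lambda)\le Cu\quad\text{if }\lambda\le F .
\]
The first inequality shows that $F>0$, and the second one that $F\to0$ as $u\searrow0$. By continuity, $cu\le\varphi(F)\le Cu$ for small $u$. Inverting \eqref{phi} gives the first assertion.

For the second one, Proposition \ref{diff} gives
\[
cu\le\frac1{\chi(\beta_0-u,\lambda)}-\varphi(\lambda)\le Cu .
\]
As $\lambda\searrow0$, we have $\varphi(\lambda)\to0$ and $\chi(\beta_0-u,\lambda)\to\sup_na_n(\beta_0-u)$. This supremum is therefore of order $1/u$. Being finite, it equals $\E[(W_\infty^{\beta_0-u})^p]$.\qed

\subsection{Proof of Theorem \ref{main4}.}

By \eqref{der}, the function $p^*$ is nonincreasing. By Theorem \ref{JLthm}, if the moments of order $p>1$ are bounded at $\beta$, then $p^*(\beta)>p$.

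Let $\beta<\beta'<\beta_c$ and $p:=1+2/d$. Theorem \ref{JLthm} gives $a_n(\beta')\le Cn$, so that $\chi(\beta',\lambda)<\infty$ for all $\lambda>0$. By the last assertion of Proposition \ref{diff}, $\chi(\beta,\lambda)$ is bounded uniformly in $\lambda$. Thus $\sup_na_n(\beta)<\infty$, and $p^*(\beta)>1+2/d$.

Theorem \ref{main3} now applies at every $\beta_0\in(0,\beta_c)$. Its second assertion shows that $p^*(\beta_0-u)>p^*(\beta_0)$ for small $u$, which is strict monotonicity.

Left continuity is part of Theorem \ref{JLthm}. For right continuity at $\beta_0$, we take $r$ as in Proposition \ref{sub} and any $p\in(r,p^*(\beta_0))$. Then $\chi(\beta_0,\cdot)$ is bounded. By \eqref{dup}, so is $\chi(\beta_0+u,\cdot)$ for small $u$, whence $p^*(\beta_0+u)>p$.\qed

\section{Appendix}\label{sec4}

It remains to establish Proposition \ref{sub}. The argument is a finite volume criterion of the kind introduced for pinning models in \cite{DGLT} and used for directed polymers by Junk \cite{J2}. We give the details in the form that we need.

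\begin{proof}[Proof of Proposition \ref{sub}]
Fix $\ell\ge1$ and $n>\ell$. We expand the product of the weights after time $\ell$ as
\[
\prod_{j=\ell+1}^n\xi_{j,S_j}=1+\sum_{j=\ell+1}^n\eta_{j,S_j}\prod_{k=j+1}^n\xi_{k,S_k}.
\]
Denoting by $Z^{j,x}$ the profile $Z$ in the environment shifted to $(j,x)$, we obtain
\[
Z_n(y)=(h_{n-\ell}*Z_\ell)(y)+\sum_{j=\ell+1}^n\sum_x(h_{j-\ell}*Z_\ell)(x)\;\eta_{j,x}\;Z^{j,x}_{n-j}(y-x).
\]
Start from $\cF_\ell$, and reveal the relevant sites one at a time, by decreasing $j$. The terms of the double sum are then martingale increments, and in each of them the three factors are independent. Put
\[
u_n:=\E\|Z_n\|_r^r,\qquad b_j:=\E\|h_{j-\ell}*Z_\ell\|_r^r,\qquad B_\ell:=\sum_{j>\ell}b_j .
\]
We iterate \eqref{taylor} with the exponent $r$ and sum over $y$. This gives the renewal inequality
\begin{equation}\label{subren}
u_n\le b_n+2\,\E|\eta|^r\sum_{j=\ell+1}^nb_j\,u_{n-j}.
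\end{equation}

We claim that $B_\ell\to0$ as $\ell\to\infty$ when $\beta=\beta_0$. On the one hand,
\begin{equation}\label{dom}
\E\|h_t*Z_\ell\|_r^r\le\|h_t\|_r^r\ \E W_\ell^r\le C\,t^{-d(r-1)/2}\,\E W_\ell^r .
\end{equation}
The right hand side is summable in $t$ because $r>1+2/d$, and $\E W_\ell^r$ is bounded because $r<p^*(\beta_0)$. On the other hand, for fixed $t\ge1$,
\[
\E\|h_t*Z_\ell\|_r^r\le\E\big[\|h_1*Z_\ell\|_\infty^{r-1}\,W_\ell\big],
\]
which tends to $0$ by H\"older's inequality and \eqref{deloc}. The claim follows by dominated convergence.

We fix $\ell$ such that $2\,\E|\eta|^rB_\ell<1/2$ at $\beta_0$. By \eqref{dom}, the series defining $B_\ell$ converges locally uniformly in $\beta$, so that $B_\ell$ is continuous. The same inequality therefore holds on a compact neighborhood $J$ of $\beta_0$. For $\beta\in J$, summing \eqref{subren} over $\ell<n\le N$ yields
\[
\sum_{n=0}^Nu_n\le2\Big(\sum_{n=0}^\ell u_n+B_\ell\Big).
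\]
The right hand side does not depend on $N$ and is bounded on $J$.
\end{proof}

\end{document}
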